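\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{observation}{Observation}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\WBC}{\textsc{Weighted $c$-Bond Cover}}

\title{A Simple Constant-factor Approximation for\\ Weighted Bond Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In \WBC, one has to destroy all $\theta_c$-minors of a graph by deleting vertices of least total weight. Kim, Lee, and Thilikos [{\em APPROX'21}] gave a deterministic constant-factor approximation whose running time is a polynomial of degree independent of $c$. We give a short proof of their theorem. The algorithm greedily merges adjacent connected sets as long as their boundaries stay small, and keeps a bounded list of partial solutions for each set. It then lowers the weight of one vertex of each non-empty partial solution. The analysis consists of an edge count, an exchange argument, and a telescoping sum. It needs no replacement gadget, no important separators, and no randomness. The only result quoted without proof is that $\theta_c$-minor-free graphs can be recognized efficiently.
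\end{abstract}

\noindent{\bf keywords}: Approximation algorithms, Primal-dual method, Bonds, Graph minors, Vertex deletion.

\section{Introduction}

Let $\theta_c$ be the multigraph that consists of $c$ parallel edges between two vertices. A \emph{$c$-bond cover} of a graph $G$ is a vertex set $X$ such that $G-X$ has no $\theta_c$-minor or, equivalently, no bond with $c$ or more edges. The problem \WBC\ is to find a lightest $c$-bond cover of a vertex-weighted graph. Its first three cases are the weighted versions of \textsc{Vertex Cover}, \textsc{Feedback Vertex Set}, and \textsc{Diamond Hitting Set}.

\medskip
\noindent{\bf Known results on \WBC.}
The primal-dual (or local-ratio) method gives ratio $2$ for $c=1$~\cite{BE85} and for $c=2$~\cite{BBF99,BG96}, and ratio $9$ for $c=3$~\cite{FJP10}. Without weights, a constant ratio can be achieved whenever the excluded minor is planar~\cite{FLMS12,GLLMW19}. We know of two approaches that handle weights for every $c$.

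The first is that of Kim, Lee, and Thilikos~\cite{KLT21}. They refine a structure theorem of Joret, Paul, Sau, Saurabh, and Thomass\'e~\cite{JPSST14} so that it returns a large two-terminal protrusion, a small $\theta_c$-model, or a dense minor with small branch sets. A protrusion is replaced by an equivalent weighted gadget, and each of the other two outcomes has its own weighting scheme.

The second is that of W\l{}odarczyk~\cite{W25}, which applies to every planar excluded minor and avoids replacement. Using tree decompositions and important separators, he obtains a family of protrusions such that each solution meets a constant fraction of them. His algorithm samples a protrusion and a partial solution inside it. It is randomized, and the exponent in its running time depends on the excluded minor. Table~\ref{tab:compare} compares the two approaches with the present one.

\begin{table}[h!]
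\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & \cite{KLT21} & \cite{W25} & This paper\\ \hline
Global structure & refinement of \cite{JPSST14} & family of protrusions & greedy merging\\ \hline
Large pieces & replaced by gadgets & exhaustive families & exhaustive families\\ \hline
Algorithm & deterministic & randomized & deterministic\\ \hline
Exponent of $n$ & absolute constant & depends on $c$ & absolute constant\\ \hline
\end{tabular}
\caption{Constant-factor approximations for \WBC.}
\label{tab:compare}
\end{table}

\noindent{\bf The result and the main ideas.}
We give a new proof of the main theorem of~\cite{KLT21}. As there, a running time is \emph{uniformly polynomial} if it is at most $g(c)\cdot n^{\Oh(1)}$ on $n$-vertex graphs, where $g$ is computable and the exponent does not depend on $c$.

\begin{theorem}\label{thm:main}
For every positive integer $c$, \WBC\ has a deterministic $\alpha$-approximation algorithm that runs in uniformly polynomial time, where $\alpha$ depends only on $c$.
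\end{theorem}

A primal-dual step subtracts a multiple of some function $p$ from the weights, until a vertex reaches weight zero and can be deleted. In~\cite{KLT21}, {\sl every} solution has to carry a constant fraction of the total value of $p$. This is impossible already for $c=2$ on a long cycle, where each single vertex is a solution, and so the graph must first be modified. It is enough, however, that {\sl one optimal} solution carries a constant fraction of $p$. On the cycle, for instance, we can put all of $p$ on a lightest vertex. Such a function can always be found.

\begin{theorem}\label{thm:layer}
For every positive integer $c$, there are a constant $\alpha$ and a deterministic uniformly polynomial time algorithm with the following property. Given a weighted graph $G$ that has a $\theta_c$-minor, it outputs a function $p:V(G)\to\mathbb{Z}_{\ge0}$, not identically zero, such that some minimum weight $c$-bond cover $X$ of $G$ satisfies
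\[
p(X)\ \ge\ p(V(G))/\alpha .
\]
\end{theorem}

To construct $p$, we start from singletons and merge two adjacent sets whenever their union has at most $16c$ boundary vertices. The resulting \emph{clusters} may be arbitrarily large, and they may contain $\theta_c$-minors. Because we allow this, the process has only one kind of outcome: when it stops, every solution meets a constant fraction of the clusters, counted by degree (Section~\ref{sec:structure}). Since a cluster has a small boundary, a bounded list of partial solutions suffices for it, and the list is easily updated at a merge (Section~\ref{sec:exchange}). We mark one vertex in each non-empty partial solution, and let $p$ give it the degree of its cluster (Section~\ref{sec:weights}). Theorem~\ref{thm:main} is derived in Section~\ref{sec:pd}.

Several of these ideas have appeared before. Weighting clusters by degree comes from~\cite{KLT21}, which also absorbs an independent set of clusters into clusters of large degree, following~\cite{JPSST14}. Avoiding replacement by means of bounded lists of partial solutions, called \emph{exhaustive families}, is the idea of W\l{}odarczyk~\cite{W25}. Our lists are the usual tables of a finite-state dynamic program, defined by tests in the spirit of Fellows and Langston~\cite{FL89}. Charging each payment to the decrease of the optimum is Bar-Yehuda's form of the local-ratio argument~\cite{B00}. Merging clusters until no two can be combined is familiar from Frederickson's partitions of trees~\cite{F97}. What we add is that greedy merging alone can take the place of the structure theorems of both~\cite{KLT21} and~\cite{W25} for this problem. It produces the lists along the way, and marking turns them into a deterministic step.

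\section{Definitions and preliminaries}\label{sec:prelim}

Graphs may have parallel edges but no loops. A contraction keeps parallel edges and discards loops. The \emph{degree} of a vertex counts edges with multiplicity, whereas neighbors are counted once each. Weights are non-negative rationals, and we write $f(S)=\sum_{s\in S}f(s)$ for any function $f$. For graphs $G$ and $H$, which may share vertices, $G+H$ has vertex set $V(G)\cup V(H)$ and the edges of both graphs, with multiplicities added.

\paragraph{Models and covers.}
Fix $c\ge1$. A \emph{model} in a graph consists of two vertex-disjoint trees and $c$ edges between them. A graph has a $\theta_c$-minor if and only if it contains a model; otherwise we call it \emph{free}. Minors of free graphs are free. We abbreviate $c$-bond cover to \emph{cover}, and denote by $\opt(G,w)$ the minimum weight of a cover of $G$ under the weights $w$. Lowering edge multiplicities larger than $c$ to $c$ does not change the covers, so we assume that the input has at most $cn^2$ edges.

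\begin{observation}\label{obs:sparse}
A free graph on $n$ vertices has at most $(c-1)n$ edges.
\end{observation}

\begin{proof}
Let $v$ be a leaf of a spanning tree of a component with at least two vertices. The tree remains connected without $v$, so $v$ has degree at most $c-1$. Delete $v$ and repeat until no edge is left.
\end{proof}

The following special case of minor testing~\cite{RS95} is the only external result that we use. A direct algorithm is given in~\cite{D21}. It is stated for simple graphs, but subdividing every edge does not affect whether a graph is free.

\begin{proposition}\label{prop:test}
One can decide deterministically, in uniformly polynomial time, whether a graph is free.
\end{proposition}

\paragraph{Clusters.}
Set $b:=16c$. The \emph{boundary} $\partial C$ of a set $C\subseteq V(G)$ consists of the vertices of $C$ that have a neighbor outside $C$. A \emph{cluster} is a non-empty set $C$ such that $G[C]$ is connected and $|\partial C|\le b$. In particular, every singleton is a cluster. A partition of $V(G)$ into clusters is \emph{saturated} if no union of two of its members is a cluster. We let $d(C)$ be the number of edges with exactly one endpoint in $C$, with the convention that $d(V(G)):=1$.

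\section{A structural lemma}\label{sec:structure}

\begin{lemma}\label{lem:structure}
Let $G$ be a connected graph that is not free, and let $\calC$ be a saturated partition of $V(G)$. If $X$ is a cover of $G$ and $\calZ$ is the set of clusters of $\calC$ that meet $X$, then $d(\calZ)\ge d(\calC)/(4c)$.
\end{lemma}

\begin{proof}
Since $X\ne\emptyset$, this is clear if $|\calC|=1$. Otherwise, let $Q$ be obtained from $G$ by contracting each cluster to a vertex, and let $m=|E(Q)|$. Then $d$ is the degree function of $Q$, and $d(\calC)=2m$. Call a vertex of $Q$ \emph{low} if its degree is at most $8c$, and \emph{high} otherwise. There are at most $m/(4c)$ high vertices. Saturation has two consequences.
\begin{enumerate}
\item[(i)] \emph{No two low vertices are adjacent.} If $C$ and $D$ were low and adjacent, then $C\cup D$ would be a cluster, as $|\partial(C\cup D)|\le d(C)+d(D)\le b$.
\item[(ii)] \emph{Every vertex of $Q$ has at least two neighbors.} It has one because $Q$ is connected. If $D$ were the only neighbor of $C$, then $C\cup D$ would be a cluster, as $\partial(C\cup D)\subseteq\partial D$.
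\end{enumerate}
Put $a=d(\calZ)$. The graph $Q-\calZ$ has at least $m-a$ edges, and it is free because it is a minor of $G-X$. We eliminate its low vertices in two steps.

First, delete the low vertices that have at most one neighbor in $Q-\calZ$. By (ii), each of them has a neighbor in $\calZ$, so there are at most $a$ of them. Each has degree at most $c-1$ in $Q-\calZ$, since its edges there are all parallel. Hence at least $m-ca$ edges remain.

By (i), each remaining low vertex still has at least two neighbors, and they are all high. Contract it into a neighbor that receives at most half of its edges. No two high vertices are identified, so at least half of all the remaining edges survive. We now have a free graph on at most $m/(4c)$ vertices, and Observation~\ref{obs:sparse} gives
\[
\frac{m-ca}{2}\ \le\ (c-1)\cdot\frac{m}{4c}\ \le\ \frac m4 .
\]
Thus $a\ge m/(2c)=d(\calC)/(4c)$.
\end{proof}

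\section{Exchanging partial solutions}\label{sec:exchange}

Let $C$ be a cluster of $G$ and let $z_1,z_2$ be two new vertices. A \emph{test} for $C$ is a graph with vertex set $\partial C\cup\{z_1,z_2\}$ and at most $b+c$ edges. It stands for the part of a model that lies outside $C$. The \emph{type} of a set $Y\subseteq C$ is the pair
\[
\bigl(\,Y\cap\partial C,\ \ \{H \mid H\text{ is a test for $C$ and }(G[C]+H)-Y\text{ is free}\}\,\bigr).
\]
There are at most $t:=(b+2)^{2(b+c)}$ tests, and hence at most $N:=2^{b+t}$ types. By Proposition~\ref{prop:test}, the type of a given set can be computed in uniformly polynomial time.

\begin{lemma}\label{lem:exchange}
If $X$ is a cover of $G$ and $Y\subseteq C$ has the same type as $X\cap C$, then $X':=(X\setminus C)\cup Y$ is a cover of $G$.
\end{lemma}

\begin{proof}
Let $R$ be obtained from $G-X$ by deleting the vertices of $C\setminus\partial C$ and the edges of $G[C]$. As $X$ and $X'$ differ only within $C\setminus\partial C$, we have
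\[
G-X=\bigl(G[C]-(X\cap C)\bigr)+R\qquad\text{and}\qquad G-X'=\bigl(G[C]-Y\bigr)+R .
\]
Suppose that $G-X'$ contains a model. Delete from $R$ all edges, and all vertices outside $C$, that the model does not use. Then, as long as an edge of one of the two trees has an endpoint outside $C$, contract that endpoint into the other one. These operations take place in $R$, never identify two vertices of $C$, and preserve the model. Let $H$ be what is left of $R$.

A vertex of $H$ outside $C$ is incident to no tree edge, so it forms one of the two trees by itself. There are thus at most two such vertices, and we may take them to be among $z_1,z_2$. The tree edges in $H$ form a forest on $\partial C$, and $H$ has at most $c$ other edges. So $H$ is a test, once we add the missing vertices of $\partial C\cup\{z_1,z_2\}$ as isolated vertices.

Since the model is preserved, $(G[C]+H)-Y$ is not free. The types agree, so $(G[C]+H)-(X\cap C)$ is not free either. But, up to isolated vertices, this is the minor of $G-X$ obtained by the same operations on $R$. This contradicts the assumption that $X$ is a cover.
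\end{proof}

Let $G$ have weights $w$. A family $\calL$ of subsets of $C$ is \emph{exhaustive for $C$} if, for every cover $X$ of $G$, there is a set $Y\in\calL$ such that $w(Y)\le w(X\cap C)$ and $(X\setminus C)\cup Y$ is a cover of $G$. For example, $\{\emptyset,\{v\}\}$ is exhaustive for $\{v\}$.

\begin{lemma}\label{lem:lists}
In uniformly polynomial time, one can compute a saturated partition $\calC$ of $V(G)$ and, for each $C\in\calC$, an exhaustive family $\calL_C$ with at most $N$ members.
\end{lemma}

\begin{proof}
Start with the partition into singletons and the families $\{\emptyset,\{v\}\}$. While the union of two parts $C$ and $D$ is a cluster, merge them. To obtain $\calL_{C\cup D}$, compute the types, with respect to $C\cup D$, of the at most $N^2$ sets
\[
Y\cup Y'\qquad(Y\in\calL_C,\ Y'\in\calL_D),
\]
and keep one lightest set of each type that occurs. There are fewer than $n$ merges, so the running time is as claimed.

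We check that $\calL_{C\cup D}$ is exhaustive when $\calL_C$ and $\calL_D$ are. Given a cover, replace its part in $C$ by some $Y\in\calL_C$, and then its part in $D$ by some $Y'\in\calL_D$, each time keeping a cover of no greater weight. By Lemma~\ref{lem:exchange}, we may then replace $Y\cup Y'$ by the member of $\calL_{C\cup D}$ of the same type, which is no heavier.
\end{proof}

\section{The weighting scheme}\label{sec:weights}

We prove both theorems with $\alpha:=4cN$.

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
The optimal covers of $G$ are the unions of optimal covers of its components. We may therefore work in one component that is not free and set $p=0$ elsewhere. So assume that $G$ is connected.

Compute $\calC$ and the families $\calL_C$ by Lemma~\ref{lem:lists}. For each $C\in\calC$ and each non-empty $Y\in\calL_C$, \emph{mark} one arbitrary vertex of $Y$. For $v\in C\in\calC$, define
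\[
p(v)=\begin{cases} d(C)&\text{if $v$ is marked,}\\ 0&\text{otherwise.}\end{cases}
\]
Each cluster has at most $N$ marked vertices, so $p(V(G))\le N\cdot d(\calC)$.

Take an optimal cover and apply the definition of an exhaustive family to each cluster in turn. As the clusters are disjoint, we obtain an optimal cover $X$ with $X\cap C\in\calL_C$ for all $C\in\calC$. Let $\calZ$ be the set of clusters that meet $X$. Then $X$ contains a marked vertex of every cluster in $\calZ$, and Lemma~\ref{lem:structure} yields
\[
p(X)\ \ge\ d(\calZ)\ \ge\ \frac{d(\calC)}{4c}\ \ge\ \frac{p(V(G))}{4cN}.
\]
Since $d(\calC)>0$, this also shows that $p$ is not identically zero.
\end{proof}

\section{The primal-dual algorithm}\label{sec:pd}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G_1,w_1):=(G,w)$ be the input. For $i=1,2,\ldots$, as long as $G_i$ is not free, do the following.
\begin{enumerate}
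\item Compute the function $p_i$ that Theorem~\ref{thm:layer} gives for $(G_i,w_i)$.
\item Among the vertices $v$ with $p_i(v)>0$, let $v_i$ minimize $w_i(v)/p_i(v)$, and let $\varepsilon_i$ be the minimum.
\item Let $G_{i+1}:=G_i-v_i$, with the weights $w_{i+1}:=w_i-\varepsilon_ip_i$, which are non-negative.
\end{enumerate}
This stops after $\ell\le n$ rounds, and we output the cover $S:=\{v_1,\ldots,v_\ell\}$.

Each vertex of $S$ has lost all of its weight when it is deleted. Hence $w(S)$ is at most the total weight subtracted, which is $\sum_i\varepsilon_i\,p_i(V(G_i))$. Let $X_i$ be the optimal cover of $(G_i,w_i)$ promised by Theorem~\ref{thm:layer}. Since $X_i\setminus\{v_i\}$ is a cover of $G_{i+1}$,
\[
\opt(G_{i+1},w_{i+1})\ \le\ w_i(X_i)-\varepsilon_i\,p_i(X_i)\ \le\ \opt(G_i,w_i)-\frac{\varepsilon_i\,p_i(V(G_i))}{\alpha}.
\]
Summing over all rounds gives
\[
w(S)\ \le\ \sum_{i=1}^{\ell}\varepsilon_i\,p_i(V(G_i))\ \le\ \alpha\sum_{i=1}^{\ell}\bigl(\opt(G_i,w_i)-\opt(G_{i+1},w_{i+1})\bigr)\ =\ \alpha\cdot\opt(G,w).
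\]
The weights never increase, and round $i$ multiplies a common denominator of the weights by the integer $p_i(v_i)\le cn^2$. So all numbers have polynomial length, and the running time is uniformly polynomial.
\end{proof}

\section{Discussion}

The ratio obtained here is $4cN=2^{2^{\Oh(c\log c)}}$. Tracing the constants in~\cite{KLT21} gives a bound of the same form, and we claim no improvement in this respect. Lemma~\ref{lem:structure} loses only a factor $4c$, and the rest is the number of types. It would be interesting to have an equally short proof of a ratio that is polynomial in $c$.

Our argument does not give the more general result of~\cite{W25}. The proof of Lemma~\ref{lem:structure} uses that $\theta_c$-minor-free graphs are sparse even when parallel edges are counted, which is false for graphs of bounded treewidth. The argument of Section~\ref{sec:pd}, on the other hand, works for deletion to any hereditary class. So an analogue of Theorem~\ref{thm:layer} for an arbitrary planar excluded minor, perhaps based on another merging rule, would give a deterministic and uniformly polynomial version of W\l{}odarczyk's theorem.

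\end{document}
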